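\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ex}{ex}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ve}{\varepsilon}

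\begin{document}

\title{Generalized Shalika Models beyond the Discrete Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $D$ be a central division algebra over a $p$-adic field. For an arbitrary twisting character, we compute the multiplicity of the generalized Shalika model in every irreducible unitary representation of $\GL_{2k}(D)$, in every standard module and in every ladder representation. We also show that the multiplicity formula of Beuzart-Plessis and Wan, and their invariance theorem for the Jacquet--Langlands correspondence, hold for all representations of finite length once the multiplicity is replaced by the Euler--Poincar\'e characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a $p$-adic reductive group and let $\chi$ be a character of a spherical subgroup $H$. One would like to read the multiplicity $\dim\Hom_H(\pi,\chi)$ from the parameter of $\pi$, and to know how it changes when $G$ is replaced by an inner form. For the generalized Shalika model, Beuzart-Plessis and Wan \cite{BPW} proved a formula for the multiplicity of a discrete series in terms of its character, and deduced that this multiplicity is preserved by the Jacquet--Langlands correspondence. When the twisting character $\omega$ of the model is a square, they also showed that it detects a pole of the exterior square $L$-function. They left open the case of a general $\omega$, and observed that their formula fails for tempered representations.

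Beyond the discrete series, Matringe \cite{Mat17} treated the generic representations of $\GL_{2n}(F)$. The closest work to ours is that of Anandavardhanan, Lu, Matringe, S\'echerre and Yang \cite{ALMSY}, who classify the standard modules with a Shalika model over any division algebra, and prove multiplicity one for irreducible representations. Both papers take $\omega$ trivial. Gan and Takeda \cite{GT} studied $\GL_4$ and its quaternionic form with general $\omega$. The unitary dual has been treated for Galois periods by Matringe \cite{Mat21} and for linear periods of $\GL_{2n}(F)$ by Yang \cite{Yang}. To our knowledge, the unitary representations with a Shalika model had not been classified in general rank, even for the split group and trivial $\omega$.

\subsection{Main results}

Let $F$ be a $p$-adic field and $D$ a central division algebra of degree $d$ over $F$. Put $G_k=\GL_k(D)$, and say that a representation of $G_k$ has \emph{degree} $k$. Fix a nontrivial additive character $\psi$ of $F$ and a character $\omega$ of $F^\times$. The Shalika subgroup $H=H_{2k}$ of $G=G_{2k}$ and its character $\chi$ are given by
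$$H=\left\{\begin{pmatrix} g&gX\\ &g\end{pmatrix} : g\in G_k,\ X\in \mathrm{Mat}_k(D)\right\},\qquad \chi\begin{pmatrix} g&gX\\ &g\end{pmatrix}=\omega(\Nrd g)\,\psi(\Trd X).$$
We write $n=kd$ and $m(\pi)=\dim\Hom_H(\pi,\chi)$, and we set $m(\pi)=0$ in odd degree. We call $\pi$ \emph{distinguished} if $m(\pi)\neq 0$. After twisting $\pi$ by a power of $\nu=|\Nrd|$, we may and do assume that $\omega$ is unitary.

Put $\pi^*=\pi^\vee\otimes(\omega\circ\Nrd)$. A multiset of irreducible representations is \emph{balanced} if it is stable under $*$ and each member $\pi$ with $\pi\simeq\pi^*$ and $m(\pi)=0$ occurs an even number of times. A Langlands parameter is \emph{$\omega$-symplectic} if it scales a nondegenerate alternating form by $\omega$.

A unitary cuspidal $\rho$ gives discrete series $\St_a(\rho)$, and Speh representations $u_\rho(a,b)$ made of $b$ twists of $\St_a(\rho)$. Every irreducible unitary representation is a product of twists $\nu_\rho^\alpha u_\rho(a,b)$ with $|\alpha|<1/2$, which we call its \emph{Speh factors} (see \S\ref{reps}).

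\begin{thm}\label{main 1}
For every $D$ and every $\omega$, the following hold.
\begin{enumerate}[(i)]
\item Let $\delta$ be a discrete series of even degree. Then $m(\delta)=1$ if its parameter $\phi_\delta$ is $\omega$-symplectic, and $m(\delta)=0$ otherwise. For unitary $\delta$ the condition means that $L(s,\delta,\wedge^2\otimes\omega^{-1})$ has a pole at $s=0$.
\item If $\rho\not\simeq\rho^*$ then $m(u_\rho(a,b))=0$. If $\rho\simeq\rho^*$ then
$$m(u_\rho(a,b))=\begin{cases} m(\St_a(\rho)) & \text{if $b$ is odd,}\\ 1-m(\St_{a+1}(\rho)) & \text{if $b$ is even.}\end{cases}$$
\item Let $\pi$ be irreducible and unitary. Then $m(\pi)=1$ if the multiset of its Speh factors is balanced, and $m(\pi)=0$ otherwise.
\end{enumerate}
\end{thm}

Part (i) answers the question of \cite[Remark 6.5]{BPW}. Part (ii) is a special case of Theorem \ref{ladder}, which treats all ladder representations. For the split group the answer takes a simple form.

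\begin{cor}\label{split}
Let $\pi$ be an irreducible unitary representation of $\GL_{2n}(F)$, with generalized Arthur parameter $\bigoplus_b\phi_b\boxtimes S_b$. That is, $\phi_b$ is the sum of the parameters of $\nu^\alpha\St_a(\rho)$ over the Speh factors $\nu^\alpha u_\rho(a,b)$ of $\pi$. Then $\pi$ is distinguished if and only if every $\phi_b$ is $\omega$-symplectic.
\end{cor}

For nonunitary representations we have the following theorem. For trivial $\omega$, the classification in it and the bound for irreducible representations are in \cite{ALMSY}.

\begin{thm}\label{main 2}
Let $S(\fm)$ be the standard module attached to a multiset $\fm$ of discrete series. Then $m(S(\fm))=1$ if $\fm$ is balanced, and $m(S(\fm))=0$ otherwise. In particular, every irreducible $\pi$ has $m(\pi)\leqslant 1$, and $m(\pi)=1$ implies $\pi\simeq\pi^*$.
\end{thm}

These theorems show that the Jacquet--Langlands transfer of a unitary representation can both destroy and create a Shalika model (see \S\ref{applications}). There is nevertheless an invariance theorem for all representations. Let $Z\simeq F^\times$ be the center of $G$. For $\pi$ of finite length with central character $\omega^n$, put
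$$h_i(\pi)=\dim\Ext^i_{H/Z}(\pi\otimes\chi^{-1},\BC),\qquad \EP(\pi)=\sum_i(-1)^ih_i(\pi),$$
so that $h_0=m$. The geometric multiplicity of \cite{BPW} is
$$m_{geom}(\pi)=\sum_{T}|W(G_k,T)|^{-1}\int_{T/Z}D^{G_k}(t)^2\,c_\pi(\diag(t,t))\,\omega(\Nrd t)^{-1}dt.$$
Here $T$ runs over the conjugacy classes of elliptic maximal tori of $G_k$, the group $T/Z$ has volume one, $D^{G_k}$ is the Weyl discriminant, and $c_\pi$ is the regularized character, recalled in \eqref{germ}. Let $\LJ$ be Badulescu's transfer \cite{Bad} from the Grothendieck group of $\GL_{2n}(F)$ to that of $G$.

\begin{thm}\label{main 3}
For every representation $\pi$ of $G$ of finite length with central character $\omega^n$, the number $\EP(\pi)$ is well defined and
$$\EP(\pi)=m_{geom}(\pi).$$
For every such representation $\pi'$ of $\GL_{2n}(F)$ we have $\EP(\pi')=\EP(\LJ(\pi'))$. For discrete series, $h_i=0$ for all $i>0$.
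\end{thm}

This is the Shalika case of a conjecture of Wan \cite{Wan}, modeled on one of Prasad \cite{Pra}. See \cite{CF} for the triple product case.

\begin{rmk}
We do not compute $m(\pi)$ for every nonunitary irreducible $\pi$. Theorem \ref{main 2} gives a necessary condition, which is not sufficient, as the trivial representation of $\GL_2(F)$ shows.
\end{rmk}

\subsection{Organization of the paper and remarks on the proofs}

Section \ref{prelim} fixes notation. Section \ref{induced} contains a homological form of the orbit analysis of \cite{Mat17}. In Section \ref{mult one} we prove Theorem \ref{main 2}. Uniqueness of Shalika functionals is also treated in \cite{JR,CS,Nien}, and uniqueness of twisted linear periods for $d\leqslant2$ in \cite{LLX}. Since we need it for all $D$ and $\omega$, we give a short direct proof. Section \ref{EP section} proves Theorem \ref{main 3}.

In Section \ref{L section} we prove Theorem \ref{main 1}(i), by adapting the methods of \cite{Kew,KR,Mat14} to the twisted integrals. We use there the archimedean functional equation from the preprint \cite{JLST}. This input is needed only when $\omega$ is not a square, since otherwise the statement is in \cite{BPW}.

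Section \ref{unitary section} completes the proof of Theorem \ref{main 1}. The construction of functionals on ladder representations follows an idea of Gurevich \cite{Gur}. The main difficulty is to show that a functional on a standard module does \emph{not} descend to the Langlands quotient. We reduce this to the case of $u_\rho(2,2)$, which we settle by a deformation in two parameters. Section \ref{applications} contains the consequences for the Jacquet--Langlands transfer.

Two theorems of \cite{BPW} are used as inputs. If $\delta$ is a discrete series of $G$, then $m(\delta)=m(\JL(\delta))$ (Theorem 1.2 there). If moreover $\delta$ has central character $\omega^n$, then $m(\delta)=m_{geom}(\delta)$ (Theorem 1.4 there).

\section{Preliminaries}\label{prelim}

\subsection{Groups and notations}

Representations are smooth and complex. We write $q$ for the residual cardinality of $F$, and $\omega$ also for $\omega\circ\Nrd$. Let $\CH_i(\Gamma,\cdot)$ be the derived functors of $\Gamma$-coinvariants on smooth representations. Central elements of $\Gamma$ act trivially on them. For a representation $V$ of even degree put
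$$M(V)=\CH_0(H,V\otimes\chi^{-1}),$$
and put $M(V)=0$ in odd degree. The functor $M$ is right exact and $\Hom_H(V,\chi)$ is the dual of $M(V)$. The group $G_0$ is trivial, and its irreducible representation has $m=1$. Multiplicities do not depend on $\psi$.

The group $H$ is the centralizer of $\ve=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Thus $H=\GL_k(D[\ve])$ with $\ve^2=0$, and $\chi$ depends only on $\ve$, not on the basis.

\subsection{Representations}\label{reps}

We write $\times$ for normalized induction, $\pi^j$ for the $j$-fold product, and $\br$ for normalized Jacquet functors. Second adjointness reads
$$\Hom(\sigma_1\times\dots\times\sigma_j,\pi)=\Hom(\sigma_j\otimes\dots\otimes\sigma_1,\br(\pi)).$$
If $\sigma\otimes\sigma'$ is an irreducible constituent of some $\br_{a,b}(\pi)$, we call $\sigma$ a \emph{left piece} and $\sigma'$ a \emph{right piece} of $\pi$. By the geometric lemma \cite{BZ77}, a left (right) piece of a product is a constituent of a product of left (right) pieces. The \emph{exponent} $\ex(\sigma)$ is the real number such that $\nu^{-\ex(\sigma)}\sigma$ has unitary central character. A distinguished irreducible representation has exponent $0$.

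The following facts can be found in \cite{Tad90,LM16}. For $\rho$ cuspidal there is a positive integer $s(\rho)$ such that, with $\nu_\rho=\nu^{s(\rho)}$ and $\rho_x=\nu_\rho^x\rho$, the product $\rho\times\rho'$ with $\rho'$ cuspidal reduces exactly when $\rho'=\rho_{\pm1}$. The discrete series (essentially square-integrable representations) are the segments $[x,y]=[x,y]_\rho$, with minimal Jacquet module $\rho_y\otimes\rho_{y-1}\otimes\dots\otimes\rho_x$. So a proper left piece of a discrete series has larger exponent than it, and a proper right piece has smaller exponent. We put $\St_a(\rho)=[\frac{1-a}2,\frac{a-1}2]$. There is a cuspidal $\rho'$ of a split group such that
\begin{equation}\label{JL segments}
\JL(\St_a(\rho))=\St_{a\,s(\rho)}(\rho')\quad\text{for all } a.
\end{equation}
The standard module $S(\fm)$ is the product of the members of $\fm$ in order of decreasing exponent, and $L(\fm)$ is its unique irreducible quotient. Unlinked segments commute. Products of discrete series of the same exponent are irreducible.

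A \emph{ladder representation} is $L([x_1,y_1],\dots,[x_t,y_t])$, with all segments on one cuspidal line, $x_1>\dots>x_t$ and $y_1>\dots>y_t$. We use two results on them.

\begin{enumerate}
\item[(L1)] \cite{LM14} The kernel of $S(\fm)\to L(\fm)$ is a sum of images of the standard modules $S(\fm_i)$. Here $i$ runs over the indices for which the $i$-th and $(i+1)$-st segments are linked, and $\fm_i$ is obtained by replacing these two segments by their union and intersection.
\item[(L2)] \cite{KL} The sum of the Jacquet modules $\br_{a,b}(L(\fm))$ is the direct sum of
$$L([z_1+1,y_1],\dots,[z_t+1,y_t])\otimes L([x_1,z_1],\dots,[x_t,z_t])$$
over $z_1>\dots>z_t$ with $z_i\in\{x_i-1,x_i,\dots,y_i\}$. Empty segments are omitted.
\end{enumerate}
These carry over from $F$ to $D$ through the Hecke algebra equivalences of \cite{Sec,SeSt}, which are compatible with parabolic induction and Jacquet functors.

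For $\rho$ unitary, $u_\rho(a,b)$ is the ladder representation with segments $\nu_\rho^{x}\St_a(\rho)$ for $x=\frac{b-1}2,\frac{b-3}2,\dots,\frac{1-b}2$. By (L2), its only cuspidal left piece is $\rho_{(a-b)/2}$ and its only cuspidal right piece is $\rho_{(b-a)/2}$. Any product of representations $\nu_\rho^\alpha u_\rho(a,b)$ with $|\alpha|<1/2$ is irreducible and determines its factors, and every irreducible unitary representation is such a product \cite{Tad90,Sec,LM16}. Finally, a product of two twists of Speh representations is irreducible if the cuspidal support of one is contained in that of the other \cite{Tad14}.

\section{Shalika functionals on induced representations}\label{induced}

\subsection{The orbit filtration}

\begin{lem}\label{orbits}
Let $V_1,V_2$ be representations of degrees $k_1,k_2$, with $k_1+k_2$ even. Then $V_1\times V_2$ has a finite functorial $H$-stable filtration $V_1\times V_2=\CF^0\supset\CF^1\supset\cdots$ with the following property. The homology $\CH_*(H,\CF^c/\CF^{c+1}\otimes\chi^{-1})$ vanishes unless $k_1=2a+c$ and $k_2=c+2b$ with integers $a,b\geqslant0$. In that case it is functorially isomorphic to
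$$\CH_*\big(\Gamma_c,\ \br_{2a,c}(V_1)\otimes\br_{c,2b}(V_2)\otimes\chi_c^{-1}\big),$$
where $\Gamma_c=H_{2a}\times G_c\times H_{2b}$, the factor $G_c$ acts diagonally, and $\chi_c=\chi\otimes\omega\otimes\chi$. If $Z$ acts on $V_1\times V_2$ by $\chi$, the same holds with $H/Z$ and $\Gamma_c/Z$.
\end{lem}

We call this homology the \emph{term of rank $c$}. The proof works equally with coefficients in a commutative $\BC$-algebra.

\begin{proof}
Let $E=D^{k_1+k_2}$, a free module over $R=D[\ve]$. The representation $V_1\times V_2$ is the space of sections of an equivariant sheaf on the Grassmannian of $k_1$-dimensional $D$-subspaces $W\subset E$. Let $\CF^c$ consist of the sections supported in the open set where $\ve:W\to E/W$ has rank at least $c$.

Put $A=W\cap\ve E$ and $B=\ve W$. The rank in question is $\dim B/(A\cap B)$. The unipotent radical of $H$ permutes transitively the $W$ with given $(A,B)$. So the $H$-orbits are classified by the dimensions of $A$, $B$ and $A\cap B$, and they are finite in number. By Shapiro's lemma, the homology of the sections over an orbit is computed on its stabilizer $S$.

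Consider the elements $1+X\ve$, where $X$ is an endomorphism of $\ve E$ with image in $A$ which kills $B$. They form a normal unipotent subgroup of $S$, acting trivially on $W$ and on $E/W$. If $A\not\subset B$, then $\Trd X$ is not identically zero, so $\chi$ is nontrivial on this subgroup. Such an orbit has no homology.

If $A\subset B$, put $a=\dim A$ and $a+c=\dim B$. Up to $H$ we have $E=R^a\oplus R^c\oplus R^b$ and $W=R^a\oplus D^c$. The group $S$ preserves $R^a=W\cap\ve^{-1}W$ and $R^{a+c}=W+\ve W$. Hence $S=\Gamma_c\ltimes U$, where $U$ is the unipotent radical of the parabolic subgroup of type $(a,c,b)$ of $\GL_{a+c+b}(R)$. The character $\chi$ is trivial on $U$. The image of $U$ in $\GL(W)\times\GL(E/W)$ is the full unipotent radical of type $(2a,c)\times(c,2b)$.

If $x,y,z$ denote the values of $\nu^d$ on the three factors of $\Gamma_c$, the modulus character of $S$ is $x^{b+c}y^{2b-2a}z^{-a-c}$. This is the square root of the modulus character of the parabolic subgroup of $G$ of type $(2a,c,c,2b)$. So the normalizations cancel and we obtain the stated formula.
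\end{proof}

\begin{cor}\label{consequences}
\begin{enumerate}[(i)]
\item There is a functorial surjection $M(V_1\times\dots\times V_j)\to M(V_1)\otimes\dots\otimes M(V_j)$.
\item Let $V_1,V_2$ have finite length. If the term of rank $c$ is nonzero in degree $0$, then there are constituents $\sigma_1\otimes\sigma$ of $\br_{2a,c}(V_1)$ and $\sigma^*\otimes\sigma_2$ of $\br_{c,2b}(V_2)$ with $\sigma_1,\sigma_2$ distinguished.
\item Let $V_1,V_2$ have finite length, and suppose that for no cuspidal right piece $\rho$ of $V_1$ is $\rho^*$ a left piece of $V_2$. Then $M(V_1\times V_2)=M(V_1)\otimes M(V_2)$.
\item Suppose that $m(V_i)=1$ for all $i$ and $m(V_1\times\dots\times V_j)=1$. Let $V_i'$ be a quotient of $V_i$. If $V_1'\times\dots\times V_j'$ is distinguished, then so is each $V_i'$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) comes from the term of rank $0$, and (ii) from right exactness. For (iii), note that if $\rho$ is a cuspidal right piece of $\sigma$, then $\rho^*$ is a left piece of $\sigma^*$. So by (ii) only the rank $0$ contributes.

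In (iv) the map of (i) is an isomorphism. Suppose that $M(V_i')=0$, and let $K$ be the kernel of $V_i\to V_i'$. Then $M(K)\to M(V_i)$ is onto. By functoriality, $M(V_1\times\dots\times K\times\dots\times V_j)$ maps onto $M(V_1\times\dots\times V_j)$. Hence $M(V_1'\times\dots\times V_j')=0$.
\end{proof}

\subsection{Adding and removing a pair of dual factors}

\begin{lem}\label{adding}
If $\sigma$ is irreducible and $\tau$ is distinguished of finite length, then $\sigma\times\tau\times\sigma^*$ is distinguished. In particular $\sigma\times\sigma^*$ is distinguished.
\end{lem}

\begin{proof}
Let $\CO=\BC[q^{\pm s}]$ and $I=\nu^s\sigma\times\nu^{-s}\sigma^*$, with coefficients in $\CO$. The term of top rank $\deg\sigma$ is $\CO$ in degree $0$. In every other term the center of $H_{2a}$ acts through characters which depend nontrivially on $s$, so these terms are killed by a nonzero $p\in\CO$. Thus $\CO$ embeds in $M(I)$ with cokernel killed by a power of $p$. This gives a nonzero $\CO$-linear map $M(I)\to\CO$, and by Corollary \ref{consequences}(i) a nonzero map $M(\tau\times I)\to\CO$.

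Let $I'=\nu^s\sigma\times\tau\times\nu^{-s}\sigma^*$. A polynomial multiple of the standard intertwining operator gives an $\CO$-linear map $I'\to\tau\times I$ which is generically invertible \cite[\S IV]{Wal}. We get a nonzero map $M(I')\to\CO$, whose image is a principal ideal. So $M(I')$ surjects onto $\CO$, and we specialize at $s=0$.
\end{proof}

\begin{lem}\label{removing}
Let $x>0$ be the largest value of $|\ex(\delta)|$ for $\delta\in\fm$. Let $T^\pm$ be the product of the members of exponent $\pm x$, let $\fm^0$ be the multiset of the remaining members, and let $V$ be a quotient of $S(\fm^0)$. Then
$$m(T^+\times V\times T^-)\leqslant m(V),$$
and the left side is zero unless $T^-\simeq(T^+)^*$. In particular, $m(L(\fm))\leqslant m(L(\fm^0))$.
\end{lem}

\begin{proof}
Suppose first that $\deg T^+\geqslant\deg T^-$, and apply Lemma \ref{orbits} to $T^+\times(V\times T^-)$. Left pieces of $T^+$ of positive degree have exponent at least $x$, so only the rank $c=\deg T^+$ contributes. Only the part of $\br_{c,2b}(V\times T^-)$ whose first factor has exponent $-x$ matters. Left pieces of $V$ have exponent greater than $-x$, and those of $T^-$ have exponent at least $-x$. By the geometric lemma this part is zero unless $\deg T^-=c$, and then it equals $T^-\otimes V$. The claim follows in this case.

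If $\deg T^->\deg T^+$, the same argument with right pieces, applied to $(T^+\times V)\times T^-$, gives zero. Finally, $L(\fm)$ is a quotient of $T^+\times L(\fm^0)\times T^-$.
\end{proof}

\section{Multiplicity one and standard modules}\label{mult one}

\subsection{The Gelfand--Kazhdan argument}

Let $\kappa=\diag(1,-1)\in G$ and $g^\sharp=\kappa g^{-1}\kappa$. Call a generalized function $T$ on $G$ \emph{equivariant} if $T(h_1gh_2)=\chi(h_1h_2)T(g)$ for $h_1,h_2\in H$. The formula $T^\sharp(g)=\omega(g)T(g^\sharp)$ defines an involution on equivariant generalized functions.

\begin{prop}\label{GK}
Every equivariant $T$ satisfies $T^\sharp=T$.
\end{prop}

\begin{proof}
By \cite[Theorems 6.9 and 6.15]{BZ76}, it suffices to show that each double coset $HgH$ carrying a nonzero equivariant distribution is stable under $\sharp$, and that $\sharp$ fixes this distribution. Put $\ve'=g\ve g^{-1}$. We claim that there is $t\in G$ with
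\begin{equation}\label{t}
t\ve=-\ve't,\qquad t\ve'=-\ve t,\qquad \chi(t^2)=\omega((-1)^n\Nrd t).
\end{equation}
Note that the first two relations imply $t^2\in H$. Granting \eqref{t}, the element $g_0=t\kappa$ lies in $gH$, and we have $g_0^\sharp=t^{-2}g_0$ and $\omega(g_0)\chi(t^{-2})=1$. As $\chi$ is unitary, the distribution on $HgH$ is a multiple of a positive invariant measure times the function $h_1g_0h_2\mapsto\chi(h_1h_2)$. The measure is preserved by $g\mapsto g^\sharp$, and the function is fixed by the involution above. This proves the proposition.

We now prove the claim. Write $\{X,Y\}=XY+YX$. The centralizer of $\ve$ in $\mathrm{Mat}_{2k}(D)$ consists of the elements $\{\ve,Y\}$. The additive character $\Trd X$ of $H$ has differential $\lambda(\{\ve,Y\})=\Trd Y$. Define $\lambda'$ in the same way from $\ve'$.

Let $C$ be the algebra centralizing $\ve$ and $\ve'$. Since $HgH$ carries an equivariant distribution, $\chi$ and its conjugate by $g$ agree on the unipotent elements of $C^\times$. So $\lambda=\lambda'$ on the radical of $C$. Both forms vanish on a semisimple complement to the radical, because a reductive group has no algebraic additive character. Thus $\{\ve,Y\}=\{\ve',Y'\}$ implies $\Trd Y=\Trd Y'$. By duality for the trace form, there is $f\in\mathrm{Mat}_{2k}(D)$ with
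$$\{\ve,f\}=\{\ve',f\}=1.$$

Put $p=\ve+\ve'$, $u=\ve-\ve'$ and $z=p^2=-u^2$. Then $\{p,u\}=\{f,u\}=0$ and $\{f,p\}=2$. Both $z$ and $f^2$ commute with $\ve,\ve',f$. The first two relations in \eqref{t} say that $t$ commutes with $u$ and anticommutes with $p$. All three are compatible with direct sums, so by Fitting's lemma we may assume that $z$ is invertible or nilpotent.

If $z$ is invertible, then $D^{2k}$ is the direct sum of the images of $\ve$ and $\ve'$. In a suitable basis $\ve=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\ve'=\left(\begin{smallmatrix}0&0\\y&0\end{smallmatrix}\right)$ with $y$ invertible. Take $t=u$. Then $t^2=\diag(-y,-y)$ and $\Nrd t=\Nrd y$, so \eqref{t} holds.

If $z$ is nilpotent, put $t_0=fp-1$. It commutes with $u$, anticommutes with $p$ and $f$, and satisfies $t_0^2=1-f^2z$. Take $t=t_0(1-f^2z)^{-1/2}$, using the finite binomial series. Then $t^2=1$. For $x\in F$ the element $t$ anticommutes with $f+xp$, whose square $f^2+2x+x^2z$ is invertible for almost all $x$. So the two eigenspaces of $t$ have the same dimension, and $\Nrd t=(-1)^n$. Again \eqref{t} holds.
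\end{proof}

\begin{cor}\label{unitary one}
If $\pi$ is irreducible, unitary and distinguished, then $m(\pi)=1$ and $\pi\simeq\pi^*$.
\end{cor}

\begin{proof}
By complex conjugation there is a nonzero $\ell'\in\Hom_H(\pi^\vee,\chi^{-1})$. For nonzero $\ell\in\Hom_H(\pi,\chi)$, the distribution $B(\varphi)=\ell(\pi(\varphi)\ell')$ is equivariant. So it is invariant under the anti-automorphism $\varphi^\sharp(g)=\omega(g)^{-1}\varphi(g^\sharp)$ of $C_c^\infty(G)$. This anti-automorphism therefore exchanges the left and right kernels of the form $B(\varphi_1*\varphi_2)$. The right kernel depends only on $\ell'$. The left kernel determines $\ell$ up to a scalar, by Schur's lemma. Hence $m(\pi)=1$.

The largest two-sided ideal in $\ker B$ is the annihilator of $\pi$, so this annihilator is stable under $\sharp$. Its image under $\sharp$ is the annihilator of $\pi^*$, whence $\pi\simeq\pi^*$.
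\end{proof}

\subsection{Proof of Theorem \ref{main 2}}

By Lemmas \ref{adding} and \ref{removing} we may assume that all members of $\fm$ have exponent $0$. Then $S(\fm)$ is irreducible and unitary, so $m(S(\fm))\leqslant1$. A balanced multiset is a union of pairs $\{\delta,\delta^*\}$ and of distinguished singletons. For such a multiset $S(\fm)$ is distinguished, by Lemma \ref{adding} and Corollary \ref{consequences}(i).

Conversely, suppose that $S(\fm)=\delta\times T$ is distinguished. Proper left pieces of $\delta$ have positive exponent, so only the ranks $0$ and $\deg\delta$ can contribute. If the rank $0$ contributes, then $\delta$ and $T$ are distinguished, and $\delta\simeq\delta^*$. Otherwise $\delta^*\otimes T'$ is a constituent of a Jacquet module of $T$, with $T'$ distinguished. A left piece of $T$ of exponent $0$ is a product of some of its factors, so $T\simeq\delta^*\times T'$. In both cases $\fm$ is balanced by induction.

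The last assertion follows because $L(\fm)$ is a quotient of $S(\fm)$ and $L(\fm)^*=L(\fm^*)$. \qed

\section{The Euler--Poincar\'e formula}\label{EP section}

In this section, representations of $G$ have finite length and central character $\omega^n$. The Ext groups defining $h_i(\pi)$ are dual to $\CH_i(H/Z,\pi\otimes\chi^{-1})$. They are also the groups $\Ext^i(\pi,\mathrm{Ind}_H^G\chi)$ in the category of representations of $G$ with central character $\omega^n$. Hence they vanish for large $i$ \cite{SS}, and for $i>0$ if $\pi$ is cuspidal.

We recall Kazhdan's orthogonality formula \cite{SS,Bez}. If $\sigma,\sigma'$ are irreducible representations of $G_c$ and $Z$ acts trivially on $\sigma\otimes\sigma'\otimes\omega^{-1}$, then $\CH_*(G_c/Z,\sigma\otimes\sigma'\otimes\omega^{-1})$ is finite dimensional, with Euler characteristic
\begin{equation}\label{elliptic}
\langle\sigma,\sigma'\rangle=\sum_{T\text{ elliptic}}|W(G_c,T)|^{-1}\int_{T/Z}D^{G_c}(t)\,\Theta_\sigma(t)\Theta_{\sigma'}(t)\,\omega(t)^{-1}dt.
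\end{equation}

\subsection{Induced representations}

Consider the contribution of a constituent $\sigma_1\otimes\sigma\otimes\sigma'\otimes\sigma_2$ to the term of rank $c$ for $H/Z$. Let $j$ be the number of nontrivial factors of $\Gamma_c$, and $Z_c\simeq(F^\times)^j$ the product of their groups of scalars. If $Z_c$ does not act by $\chi_c$, the contribution is zero. Otherwise, by Hochschild--Serre and K\"unneth, it is the abutment of a spectral sequence starting from
\begin{multline}\label{HS}
\CH_*(H_{2a}/Z,\sigma_1\otimes\chi^{-1})\otimes\CH_*(G_c/Z,\sigma\otimes\sigma'\otimes\omega^{-1})\\
\otimes\CH_*(H_{2b}/Z,\sigma_2\otimes\chi^{-1})\otimes{\textstyle\bigwedge^*}\BC^{j-1}.
\end{multline}
The factors attached to trivial groups are omitted, and the last factor is the homology of $Z_c/Z$.

\begin{prop}\label{EP induced}
All the numbers $h_i(\pi)$ are finite. If $\pi=\pi_1\times\pi_2$ with $\pi_1,\pi_2$ irreducible of positive degree, then $\EP(\pi)=m_{geom}(\pi)$.
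\end{prop}

\begin{proof}
By induction on the degree, \eqref{HS} is finite dimensional, so $h_i(\pi_1\times\pi_2)$ is finite. Finiteness holds for cuspidal representations by Theorem \ref{main 2}. Any other irreducible representation is a quotient of some $\pi_1\times\pi_2$, so finiteness in general follows by induction on $i$.

The Euler characteristic of \eqref{HS} is zero unless $j=1$, that is, unless $c=\deg\pi_1=\deg\pi_2=k$. So $\EP(\pi)=\langle\pi_1,\pi_2\rangle$ if the two degrees are equal, and $\EP(\pi)=0$ otherwise.

For $t$ regular elliptic in $G_k$ and $\lambda\in F^\times$, put $t_\lambda=\diag(t,\lambda t)$. By \cite[\S6.1]{BPW},
\begin{equation}\label{germ}
D^{G_k}(t)^2c_\pi(\diag(t,t))=\tfrac12\lim_{\lambda\to1}D^G(t_\lambda)^{1/2}\Theta_\pi(t_\lambda).
\end{equation}
For $\lambda\neq1$ close to $1$, the element $t_\lambda$ has exactly two proper nonzero invariant subspaces, both of dimension $k$. By the formula for an induced character, $\Theta_\pi(t_\lambda)=0$ if the degrees differ. If they are equal, then
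$$D^G(t_\lambda)^{1/2}\Theta_\pi(t_\lambda)=D^{G_k}(t)\big(\Theta_{\pi_1}(t)\Theta_{\pi_2}(\lambda t)+\Theta_{\pi_1}(\lambda t)\Theta_{\pi_2}(t)\big).$$
Comparing with \eqref{elliptic} gives $m_{geom}(\pi)=\EP(\pi)$.
\end{proof}

\subsection{Discrete series}

\begin{prop}\label{vanishing}
If $\delta$ is a discrete series, then $h_i(\delta)=0$ for $i>0$. If $\rho\simeq\rho^*$ is cuspidal, then $m(\St_2(\rho))+m(u_\rho(1,2))=1$.
\end{prop}

\begin{proof}
Write $\delta=\St_a(\rho)$ with $\rho$ unitary, and argue by induction on $a$. The case $a=1$ was noted above. For $a\geqslant2$ put $y=(a-1)/2$, $I=\rho_y\times[-y,y-1]$ and $I'=[-y,y-1]\times\rho_y$. There are exact sequences
$$0\to\delta\to I\to L\to0,\qquad 0\to L\to I'\to\delta\to0$$
with $L$ irreducible. As $\rho_y$ is cuspidal of nonzero exponent, only the rank $\deg\rho$ contributes to the homology of $I$ and $I'$.

For $I$, this term pairs $\rho_y$ with $\rho_{y-1}$. So it vanishes for $a>2$, and is concentrated in degree $0$ for $a=2$. For $I'$, it pairs $\rho_{-y}$ with $\rho_y$ and leaves $\St_{a-2}(\rho)$. By \eqref{HS} and induction it is concentrated in degrees $0$ and $1$, and in degree $0$ if $a=2$.

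The long exact sequences now give $h_i(\delta)=h_{i+1}(L)=h_{i+2}(\delta)$ for $i\geqslant1$. These numbers vanish for large $i$, hence for all $i\geqslant1$.

If $a=2$ and $\rho\simeq\rho^*$, then $L=u_\rho(1,2)$ and $h_1(L)=h_2(\delta)=0$. Therefore $m(\delta)+m(L)=m(I)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main 3}}

Both $\EP$ and $m_{geom}$ are additive. The Grothendieck group is spanned by discrete series and by products $\pi_1\times\pi_2$ as in Proposition \ref{EP induced}. For discrete series, $\EP=m=m_{geom}$ by Proposition \ref{vanishing} and \cite[Theorem 1.4]{BPW}. This proves the formula.

The characters of $\pi'$ and $\LJ(\pi')$ agree at matching regular elements, the sign being $(-1)^{2n-2k}=1$. The elliptic tori of $\GL_n(F)$ and $G_k$ correspond bijectively, with equal Weyl groups and discriminants. So \eqref{germ} gives $m_{geom}(\pi')=m_{geom}(\LJ(\pi'))$. \qed

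\section{The twisted exterior square $L$-function}\label{L section}

We prove Theorem \ref{main 1}(i). By \cite[Theorem 1.2]{BPW} we may take $D=F$. If the central character of $\delta$ is not $\omega^n$, then $\delta$ is not distinguished and $\phi_\delta$ is not $\omega$-symplectic. So let $\delta$ be a discrete series of $\GL_{2n}(F)$ with central character $\omega^n$. It is unitary.

Order the basis $v_1,\dots,v_{2n}$ so that $\ve v_{2i}=v_{2i-1}$. Let $P_j\subset\GL_j(F)$ be the mirabolic subgroup, $Q_j=P_{2j}\cap H_{2j}$ and $Q=Q_n$. Let $U$ be the upper unitriangular group, whose standard character agrees with $\chi$ on $U\cap H$. Let $H$ act on row vectors in $F^n$ through its quotient $\GL_n(F)$, and put $x_0=(0,\dots,0,1)$. For $W$ in the Whittaker model of $\delta$ and $\varphi\in C_c^\infty(F^n)$, the Jacquet--Shalika integrals \cite{JS} are
\begin{align*}
\CZ(s,W,\varphi)&=\int_{U\cap H\backslash H}W(h)\chi(h)^{-1}\varphi(x_0h)\nu(h)^{s/2}dh,\\
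\Lambda_s(W)&=\int_{U\cap H\backslash Q}W(h)\chi(h)^{-1}\nu(h)^{(s-1)/2}d_rh.
\end{align*}
They converge for $\Re s$ large, and $\Lambda_s\in\Hom_Q(\delta,\chi\nu^{(1-s)/2})$. With $K=\GL_n(\CO_F)\subset H$, the Iwasawa decomposition gives
\begin{equation}\label{Iwasawa}
\CZ(s,W,\varphi)=\int_K\Lambda_s(gW)\chi(g)^{-1}\int_{F^\times}\varphi(zx_0g)|z|^{ns}d^\times z\,dg.
\end{equation}

\subsection{Restriction to the mirabolic subgroup}

\begin{lem}\label{mirabolic}
The function $\Lambda_s(W)$ is rational in $q^{-s}$ and has no pole with $\Re s\geqslant0$. For some $W$ it is a nonzero constant. The space $\Hom_Q(\delta,\chi)$ is spanned by $\Lambda_1$.
\end{lem}

\begin{proof}
Let $\Phi^-,\Psi^-$ be the normalized functors of \cite{BZ77}, and let $\tau$ be a representation of $P_{2j}$. For $j=1$ we have $\tau_{Q_1,\chi}=\Phi^-\tau$. For $j\geqslant2$ we claim that there is an exact sequence
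\begin{equation}\label{BZ}
(\Phi^-\Phi^-\tau)_{Q_{j-1},\chi}\to\tau_{Q_j,\chi}\to M(\nu^{1/2}\Psi^-\Phi^-\tau)\to0.
\end{equation}
Let $E=F^{2j}$ and $E'=\langle v_1,\dots,v_{2j-2}\rangle$. View $\tau$ as the compactly supported sections of a sheaf on the dual of the unipotent radical $\langle v_1,\dots,v_{2j-1}\rangle$ of $P_{2j}$. Its fiber at $v_{2j-1}^*$ is $\nu^{1/2}\Phi^-\tau$. The group $Q_j$ meets this radical in $\ve E$, and taking $(\ve E,\chi)$-coinvariants restricts the sheaf to $v_{2j-1}^*+(E'/\ve E')^*$. On this affine space $Q_j$ acts transitively, and it scales the integral by $\nu^{-1/2}$. The stabilizer of $v_{2j-1}^*$ has image $H_{2j-2}\ltimes\ve E'$ in $P_{2j-1}$. Hence
$$\tau_{Q_j,\chi}=(\Phi^-\tau)_{H_{2j-2}\ltimes\ve E',\,\chi}.$$
Next, taking $\ve E'$-coinvariants restricts the sheaf of $\Phi^-\tau$ to $(E'/\ve E')^*$, where $H_{2j-2}$ has two orbits. The origin has fiber $\nu^{1/2}\Psi^-\Phi^-\tau$. The open orbit has stabilizer $Q_{j-1}$ and fiber $\nu^{1/2}\Phi^-\Phi^-\tau$, and the factor $\nu^{1/2}$ cancels against the measure as before. This proves \eqref{BZ}.

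Apply \eqref{BZ} repeatedly to $\nu^{(s-1)/2}\delta$, with coefficients in $\BC[q^{\pm s/2}]$. The terms on the right are $M(\nu^{s/2}\delta^{(2i)})$ for $0<i<n$. Each nonzero derivative $\delta^{(2i)}$ in this range is a left piece of $\delta$, so it has positive exponent. By the action of the center, these terms are killed by a polynomial in $q^{-s}$ without zeros in $\Re s\geqslant0$. At $s=1$ this gives $\dim\Hom_Q(\delta,\chi)\leqslant\dim\delta^{(2n)}=1$.

Let $\delta_0\subset\delta$ be the subspace of those $W$ whose restriction to $P_{2n}$ has compact support modulo $U$. All such restrictions occur, and $\delta/\delta_0$ has vanishing $2n$-th derivative. By \eqref{BZ}, the twisted coinvariants of $\delta/\delta_0$ are killed by a polynomial $p(q^{-s})$ without zeros in $\Re s\geqslant0$. The set $UQ$ is closed in $P_{2n}$, because orbits of a unipotent group on the quasi-affine variety $P_{2n}/Q$ are closed. So for $W\in\delta_0$ the integral $\Lambda_s(W)$ is a Laurent polynomial in $q^{-s}$, and it is a nonzero constant for suitable $W$ of small support. It follows that $p(q^{-s})\Lambda_s(W)$ is a Laurent polynomial for every $W$.
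\end{proof}

By \eqref{Iwasawa}, $\CZ(s,W,\varphi)$ is holomorphic for $\Re s>0$, and for $\Re s\geqslant0$ when $\varphi(0)=0$. It is a nonzero constant for some $W$ and some $\varphi$ supported near $x_0$. The same proof shows that the integrals attached to any generic irreducible representation are rational in $q^{-s}$.

\subsection{The functional equation}

Let $\widetilde\CZ(s,W,\varphi)$ be the dual integral, normalized as in \cite{JLST}. It is the integral for $(\delta^\vee,\omega^{-1},\psi^{-1})$, evaluated at the Fourier transform $\widehat\varphi$ and at a fixed right translate of $\widetilde W(g)=W(w_0\,{}^tg^{-1})$. Let $\gamma(s)$ be the Artin factor $\gamma(s,\wedge^2\phi_\delta\otimes\omega^{-1},\psi)$.

\begin{prop}\label{FE}
There is an entire function $A(s)$ without zeros such that, for all $W$ and $\varphi$,
$$\widetilde\CZ(1-s,W,\varphi)=A(s)\gamma(s)\CZ(s,W,\varphi).$$
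\end{prop}

\begin{proof}
Choose a number field with a single place $v_0$ above $p$, with completion $F$ there. Choose a unitary Hecke character $\eta$ with $\eta_{v_0}=\omega$, and a unitary cuspidal automorphic representation $\Pi$ of $\GL_{2n}$ with $\Pi_{v_0}=\delta$ \cite[Ch.~1, Lemma 6.5]{AC}. We may assume that $\psi$ is a component of a global additive character. Let $S$ be a large finite set of places. We use three facts.

\begin{enumerate}[(a)]
\item For factorizable data, $L^S(s,\Pi,\wedge^2\otimes\eta^{-1})\prod_{v\in S}\CZ_v(s)$ continues meromorphically and equals $L^S(1-s,\Pi^\vee,\wedge^2\otimes\eta)\prod_{v\in S}\widetilde\CZ_v(1-s)$. The data can be chosen so that no $\CZ_v$ vanishes identically \cite[\S\S5--7]{JS}.
\item We have $L^S(s,\Pi,\wedge^2\otimes\eta^{-1})=\prod_{v\in S}\gamma_v(s)\,L^S(1-s,\Pi^\vee,\wedge^2\otimes\eta)$, where the $\gamma_v$ are the Artin factors up to nonzero constants \cite{Sha,He,She}.
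\item For $v$ archimedean, $\CZ_v$ and $\widetilde\CZ_v$ continue meromorphically, and $\widetilde\CZ_v(1-s)$ is a nonzero constant times $\gamma_v(s)\CZ_v(s)$ \cite[Theorem 1.1]{JLST}.
\end{enumerate}

Fix data with $\CZ_v\neq0$ at the places $v\neq v_0$. Then (a), (b) and (c) give the stated identity, with $A(s)$ a finite product of nonzero rational functions of $q_v^{-s}$ over finite places $v\nmid p$. The identity itself shows that $A(s)$ is rational in $q^{-s}$. So a zero or pole at $s_0$ would recur at all the points $s_0+2\pi ij/\log q$, $j\in\mathbb Z$. But $\log q_v/\log q$ is irrational, so each factor has a zero or pole at only finitely many of these points.
\end{proof}

\subsection{Proof of Theorem \ref{main 1}(i)}

Since $\phi_\delta$ is irreducible and tempered, the following are equivalent: $\phi_\delta$ is $\omega$-symplectic; $L(s,\delta,\wedge^2\otimes\omega^{-1})$ has a pole at $s=0$; and $\gamma(s)$ has a pole at $s=1$.

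Suppose that $\delta$ is distinguished. By Lemma \ref{mirabolic}, $\Lambda_1$ is then $(H,\chi)$-equivariant. So \eqref{Iwasawa} shows that $\CZ(1,W,\varphi)$ is a constant times $\Lambda_1(W)\widehat\varphi(0)$. Choose $W$ and $\varphi$ with $\widehat\varphi(0)=0$ and $\widetilde\CZ(0,W,\varphi)\neq0$. Proposition \ref{FE} forces $\gamma$ to have a pole at $s=1$.

Conversely, suppose that $\gamma$ has a pole at $s=1$. If $\widehat\varphi(0)=0$, then $\widetilde\CZ(1-s,W,\varphi)$ is regular at $s=1$, so $\CZ(1,W,\varphi)=0$. Hence $\CZ(1,W,\varphi)=\ell(W)\widehat\varphi(0)$ for a nonzero linear form $\ell$. The transformation law of $\CZ$ under $H$ shows that $\ell\in\Hom_H(\delta,\chi)$. \qed

\medskip
Together with \eqref{JL segments}, this has the following consequence for every $D$:
\begin{equation}\label{parity}
\text{for $\rho\simeq\rho^*$, the number $m(\St_a(\rho))$ depends only on the parity of $a$.}
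\end{equation}

\section{Ladder representations and unitary representations}\label{unitary section}

\subsection{A deformation in two parameters}

\begin{prop}\label{square}
If $\rho$ is cuspidal and distinguished, then $u=u_\rho(2,2)=L([0,1],[-1,0])$ is not distinguished.
\end{prop}

\begin{proof}
We take coefficients in $\CO=\BC[[s,t]]$, and indicate specialization at the origin by a superscript $0$. Put
$$W=\rho_{1+t}\times\rho_{-1-t},\qquad I=\rho_s\times(W\times\rho_{-s}),\qquad I'=\rho_s\times(\rho_{-s}\times W).$$

\emph{Step 1: coinvariants.} The action of the center shows that $M(\rho_{\pm s})=\CO/s$. In Lemma \ref{orbits}, a term vanishes if a central element acts on it by a scalar which is not $1$ at the origin. This gives $M(W)=\CO$ and
$$M(W\times\rho_{-s})\simeq\CO/s\simeq M(\rho_{-s}\times W).$$
For $I$ and $I'$ only the ranks $\deg\rho$ and $0$ occur. In rank $\deg\rho$, only the direct summand $\rho_{-s}\otimes W$ of the Jacquet module contributes. So there are exact sequences
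\begin{equation}\label{two sequences}
0\to\CO\to M(I)\to\CO/s\to0,\qquad0\to\CO\to M(I')\to\CO/s\to0.
\end{equation}
They are exact on the left because the term of rank $0$ is torsion in all degrees. By Corollary \ref{consequences}(iii) and Theorem \ref{main 2}, we have $m(I'^0)=m(\rho\times\rho)\,m(W^0)=1$. So $M(I')$ is cyclic, by Nakayama's lemma. Hence $M(I')\simeq\CO$, and its submodule in \eqref{two sequences} is $s\CO$.

\emph{Step 2: intertwining operators.} Let $R:W\times\rho_{-s}\to\rho_{-s}\times W$ be the standard intertwining operator, and $R'$ the one in the opposite direction. They are defined over $\CO$, because $W^0$ and $\rho$ have disjoint cuspidal supports. For the same reason, $R$ induces an isomorphism on the summands $\rho_{-s}\otimes W$ of the Jacquet modules.

On coinvariants, $R$ and $R'$ act by elements $c(t),c'(t)$ of $\CO/s=\BC[[t]]$. In rank one, the composite of the two standard operators has a simple zero at a reducibility point, as the explicit formula for the $\mu$-function shows \cite{Sec}. So $R'R$ is $(s+t)(s-t)$ times a unit, and $cc'$ is $t^2$ times a unit.

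The representations $W^0\times\rho$ and $\rho\times W^0$ are multiplicity free, and the irreducible cosocle of each is the irreducible socle of the other. So the images of $R^0$ and $R'^0$ are these cosocles, $L(\rho_1,[-1,0])$ and $L([0,1],\rho_{-1})$. Neither is fixed by $*$, so neither is distinguished. Thus $c(0)=c'(0)=0$, and $c(t)$ is $t$ times a unit.

It follows from \eqref{two sequences} that the map $J:I\to M(I')=\CO$ induced by $R$ has image $(s,c(t))=(s,t)$. Write
$$J\equiv sJ_1+tJ_2\pmod{(s,t)^2}.$$
Then $J_1$ and $J_2$ are \emph{linearly independent} elements of $\Hom_H(I^0,\chi)$.

\emph{Step 3: two limits.} On the line $t=s$, the representation $I$ has the quotient $E_+$ below. On the line $t=-s$, after exchanging the two factors of $W$, it has the quotient $E_-$:
$$E_+=\nu_\rho^s[0,1]\times\nu_\rho^{-s}[-1,0],\qquad E_-=\nu_\rho^sL(\rho,\rho_{-1})\times\nu_\rho^{-s}L(\rho_1,\rho).$$
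Over the generic point of either line, $M(I)$ has dimension one by \eqref{two sequences}, and $M(E_\pm)\neq0$ as in the proof of Lemma \ref{adding}. So the restriction of $J$ to the line factors through $E_\pm$. Dividing by $s$ and setting $s=0$, we see that $J_1\pm J_2$ factors through $E_\pm^0$.

In each of $E_\pm^0$, all left pieces of positive degree of the first factor have nonzero exponent. So only the top rank contributes, and $m(E_\pm^0)\leqslant1$. By (L2) and second adjointness, $u$ is a quotient of both $E_+^0$ and $E_-^0$, and $\Hom(I^0,u)$ has dimension one. If $u$ were distinguished, both $J_1+J_2$ and $J_1-J_2$ would therefore be multiples of the pullback of its Shalika functional to $I^0$. This contradicts Step 2.
\end{proof}

\subsection{Ladder representations}

\begin{thm}\label{ladder}
A ladder representation $\pi=L(\delta_1,\dots,\delta_t)$ is distinguished if and only if $\delta_{t+1-i}\simeq\delta_i^*$ for all $i$ and one of the following holds:
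\begin{itemize}
\item $t=2j-1$ and $\delta_j$ is distinguished;
\item $t=2j$, and either $\delta_j,\delta_{j+1}$ are not linked or their union is not distinguished.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that the conditions hold. Then $\fm=\{\delta_1,\dots,\delta_t\}$ is balanced, so $S(\fm)$ is distinguished. In (L1) we have $\fm_i^*=\fm_{t-i}$, and this differs from $\fm_i$ unless $t=2i$. If $t=2i$, the union of $\delta_i$ and $\delta_{i+1}$ is fixed by $*$, is not distinguished, and occurs once in $\fm_i$. So no $\fm_i$ is balanced. By Theorem \ref{main 2}, the Shalika functional of $S(\fm)$ vanishes on the image of every $S(\fm_i)$, and it descends to $\pi$.

Conversely, let $\pi$ be distinguished. Theorem \ref{main 2} gives the symmetry, and the condition for odd $t$. For even $t$, Lemma \ref{removing} reduces us to $t=2$. We must then exclude
$$\pi(x,y)=L([x,y]_\rho,[-y,-x]_\rho),$$
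where $\rho\simeq\rho^*$, $x\in\frac12\mathbb Z$, $x\leqslant\frac12$, $x+y$ is a positive integer, and $\St_{2y+1}(\rho)$ is distinguished.

If $y>1-x$, put $i=y$ and $\pi'=\pi(x,y-1)$. If $y=1-x$ and $x<0$, put $i=-x$ and $\pi'=\pi(x+1,y)$. In both cases $i\neq0$. By (L2), $\pi(x,y)$ is a quotient of $\rho_{-i}\times(\pi'\times\rho_i)$, and $\rho_i$ is not a left piece of $\pi'$. In Lemma \ref{orbits} only the rank $\deg\rho$ contributes, through the constituent $\rho_i\otimes\pi'$. So $\pi'$ is distinguished. By \eqref{parity} it again satisfies our assumptions.

We end at $(x,y)=(\frac12,\frac12)$ or $(0,1)$. In the first case $u_\rho(1,2)$ and $\St_2(\rho)$ are both distinguished, contrary to Proposition \ref{vanishing}. In the second case $u_\rho(2,2)$ and $\St_3(\rho)$ are distinguished. Then so is $\rho$, by \eqref{parity}, contrary to Proposition \ref{square}.
\end{proof}

For $u_\rho(a,b)$ with $b$ even, the two middle segments are linked and their union is $\St_{a+1}(\rho)$. So Theorem \ref{main 1}(ii) follows.

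\subsection{Proof of Theorem \ref{main 1}(iii)}

The Speh factors of $\pi$ can be taken in any order. If they form a balanced multiset, then $\pi$ is distinguished by Lemma \ref{adding} and Corollary \ref{consequences}(i).

Conversely, let $\pi$ be distinguished. Then $\pi\simeq\pi^*$, so the multiset of Speh factors is stable under $*$. The factors fixed by $*$ are the $u_\rho(a,b)$ with $\rho\simeq\rho^*$. We must show that such a factor is distinguished if its multiplicity is odd.

Fix $\rho\simeq\rho^*$ and an integer $l$. Write $\pi=\pi_1\times\pi_2$, where
$$\pi_1=\prod_b u_\rho(b+l,b)^{k_b}$$
collects all the untwisted factors $u_\rho(a,b)$ with $a-b=l$. The only cuspidal right piece of $\pi_1$ is $\rho_{-l/2}$. Since the twists satisfy $|\alpha|<1/2$, no factor of $\pi_2$ has $\rho_{l/2}$ as a left piece. By Corollary \ref{consequences}(iii), $\pi_1$ is distinguished.

Put $\delta_b=\St_{b+l}(\rho)$ and $\delta_b^\pm=\nu_\rho^{\pm1/2}\delta_b$. Apply Lemma \ref{removing} to $\pi_1$ until only the exponents $0$ and $\pm s(\rho)/2$ remain. We find that $L(\fn)$ is distinguished, where $\fn=\sum_b\fn_b$ and
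$$\fn_b=\begin{cases}k_b\,\delta_b&\text{if $b$ is odd,}\\ k_b\,(\delta_b^++\delta_b^-)&\text{if $b$ is even.}\end{cases}$$
By Theorem \ref{main 2}, $\fn$ is balanced, and hence so is each $\fn_b$. If $b$ and $k_b$ are odd, then $\delta_b$ is distinguished, and so is $u_\rho(b+l,b)$ by part (ii).

It remains to treat even $b$. Every segment $[x,y]$ of $\fn$ has $x+y\in\{0,\pm1\}$, so two of them can be linked only if they have the same length. Segments from different $\fn_b$ are therefore unlinked. Thus $S(\fn)\simeq\prod_bS(\fn_b)$, and $L(\fn)$ is a quotient of $\prod_bL(\fn_b)$. By Theorem \ref{main 2} and Corollary \ref{consequences}(iv), each $L(\fn_b)$ is distinguished.

Let $b$ be even and $k=k_b$ odd, and put $u=u_\rho(b+l,2)$, so that $L(\fn_b)=u^k$. The product $\delta_b^+\times u$ is irreducible, since the cuspidal supports are nested. Hence $S(\fn_b)$ has the quotient
$$\delta_b^+\times u^{k-1}\times\delta_b^-\simeq u^{k-1}\times(\delta_b^+\times\delta_b^-),$$
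which has multiplicity at most one. Both factors on the right have multiplicity one, because $k-1$ is even. The quotient $u^{k-1}\times u$ is distinguished, so Corollary \ref{consequences}(iv) shows that $u$ is distinguished. By part (ii), so is $u_\rho(b+l,b)$. \qed

\section{Applications}\label{applications}

\subsection{The split group}

We prove Corollary \ref{split}. Let $D=F$ and $\rho\simeq\rho^*$. Exactly one of $\St_a(\rho)$ and $\St_{a+1}(\rho)$ has an $\omega$-symplectic parameter. So Theorem \ref{main 1} gives $m(u_\rho(a,b))=m(\St_a(\rho))$ for every $b$.

A semisimple parameter is $\omega$-symplectic if and only if it is stable under $\phi\mapsto\phi^\vee\otimes\omega$ and each stable irreducible summand which is not $\omega$-symplectic has even multiplicity. Applied to each $\phi_b$, this is the condition of Theorem \ref{main 1}(iii). \qed

\subsection{The multiplicities under the Jacquet--Langlands transfer}

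Theorems \ref{main 1}(i) and \ref{main 2} give the exact range in which the invariance theorem of \cite{BPW} extends to standard modules, and in particular to tempered representations.

\begin{cor}
Let $S(\fm)$ be a standard module of $G$, and put $\phi=\bigoplus_{\delta\in\fm}\phi_\delta$. The standard module $S(\JL(\fm))$ of $\GL_{2n}(F)$ is distinguished if and only if $\phi$ is $\omega$-symplectic. The module $S(\fm)$ is distinguished if and only if, in addition, every $\delta\in\fm$ of odd degree with $\omega$-symplectic parameter occurs an even number of times.
\end{cor}

For unitary representations there is no inequality in either direction. Let $D$ be a quaternion algebra and $\omega=1$.

First let $\tau_1,\tau_2$ be nonisomorphic irreducible representations of $D^\times/F^\times$. Then $\JL(\tau_1)\times\JL(\tau_2)$ is distinguished and $\tau_1\times\tau_2$ is not, as is already seen in \cite{GT}.

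Next let $\tau$ be an irreducible representation of $D^\times/F^\times$ such that $\rho=\JL(\tau)$ is cuspidal. In the Grothendieck group we have $u_\rho(2,2)=[0,1]_\rho\times[-1,0]_\rho-\St_3(\rho)\times\rho$, and likewise for $\tau$. So $\LJ(u_\rho(2,2))=u_\tau(2,2)$. Since $\St_3(\rho)$ is distinguished and $\St_3(\tau)$ has odd degree, Theorem \ref{main 1} gives
$$m(u_\rho(2,2))=0,\qquad m(u_\tau(2,2))=1.$$
In both examples, Theorem \ref{main 3} shows that the higher Ext groups account for the difference.

\end{document}
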